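# Closed forms for geodesic deviation in $D$-dimensional Tangherlini spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every dimension $D\ge4$, which transcendental functions are needed to solve the geodesic deviation equation along timelike geodesics of neutral and charged Tangherlini black holes. For radial motion in the neutral spacetime with energy $E^2\ne1$, elementary functions and elliptic integrals suffice if and only if $D\in\{4,5,6,7,9,11,15,23,27\}$. For radial motion of generic energy in the charged spacetime, the list is $\{4,5,6,7,9\}$. For generic nonradial motion it is $\{4,5,7\}$ without charge and $\{4,5\}$ with charge. The new elliptic cases come with explicit substitutions. In all other dimensions we prove that no finite combination of elementary functions, elliptic integrals and elliptic functions gives the solution. We also find the least dimension of the abelian varieties whose integrals do give it.

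## 1. Introduction

The tidal deformation of a small freely falling cloud is governed by the geodesic deviation equation. For radial fall in a static spherically symmetric spacetime, this equation reduces to two quadratures. They have been studied for many four-dimensional metrics, from Reissner–Nordström [2] to regular black holes [3].

Vandeev and Semenova [1] treated the $D$-dimensional Tangherlini metrics. They evaluated the radial quadratures in elementary functions and elliptic integrals for $D\le7$ without charge and $D\le5$ with charge. In higher dimensions they regarded the integrals as non-elliptic and gave asymptotic series. For nonradial geodesics they gave only local series.

Quadratures for nonradial deviation were found in four dimensions by Fuchs [4] and by Bażański and Jaranowski [5]. Cariglia et al. [6] showed that integrable geodesic motion always leads to an integrable deviation equation. For the Tangherlini orbits themselves, Hackmann et al. [8] tabulated the dimensions in which known methods give elliptic or genus-two solutions; see also [9, 10]. These works do not decide when a simpler expression is impossible. The degree of the polynomial under the square root does not decide it either, because hyperelliptic integrals can reduce to elliptic ones [14].

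Our goal is to settle this question for both metrics in every dimension. We obtain eight elliptic cases that [1] classed as non-elliptic, impossibility proofs for all remaining dimensions, and the exact complexity of the generic solution. In particular, the elliptic and genus-two entries of the table in [8] for these metrics cannot be improved for generic orbits. For neutral radial motion we rely on the known decomposition of the Jacobian of $y^2=1+x^n$ [11, 12]. For the other cases we prove the required statements by monodromy.

Section 2 gives the geodesic equations, and Sec. 3 reduces the deviation equation to quadratures. Section 4 states and proves the main theorem, first for radial and then for nonradial geodesics. Section 5 summarizes the results. Two appendices contain the tools from integration in finite terms and from monodromy theory.

The signature is $(+,-,\dots,-)$, and a dot denotes the derivative with respect to proper time $\tau$.

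## 2. Geodesics in Tangherlini spacetimes

Put $n=D-3$ and $x=1/r$. The metric is
$$ds^2=f\,dt^2-\frac{dr^2}{f}-r^2d\Omega_{D-2}^2,\qquad f=1-\mu x^n+q^2x^{2n},\qquad \mu>0 .$$
A timelike geodesic lies in a plane, with azimuth $\theta$. Writing $y=\dot r$, we have
$$\dot t=\frac Ef,\qquad \dot\theta=\frac L{r^2},\qquad y^2=P(x):=E^2-f\,(1+L^2x^2).\tag{1}$$
We exclude geodesics of constant $r$ and use $r$ as the parameter on an arc where $y\ne0$. Then
$$t=t_0+\int\frac{E\,dr}{fy},\qquad \theta=\theta_0+L\Phi,\qquad \Phi=\int\frac{dr}{r^2y}=-\int\frac{dx}{y}.\tag{2}$$

## 3. Geodesic deviation equation

We consider solutions, orthogonal to the velocity $u$, of
$$\frac{D^2\xi^\mu}{d\tau^2}=R^\mu{}_{\nu\alpha\beta}u^\nu u^\alpha\xi^\beta .\tag{3}$$
With $\sigma=\sqrt{1+L^2/r^2}$, an orthonormal frame orthogonal to $u$ consists of
$$e_1=\frac1\sigma\Big(\frac yf\,\partial_t+E\,\partial_r\Big),\qquad e_2=\frac{L}{r\sigma}\Big(\frac Ef\,\partial_t+y\,\partial_r\Big)+\frac\sigma r\,\partial_\theta ,$$
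and the parallel unit normals $e_a$, $a=3,\dots,D-1$, to the orbital plane.

We solve (3) by varying the constants of motion, as in [4–6]. Define
$$I_0=\int\frac{dr}{y^3},\qquad I_2=\int\frac{dr}{r^2y^3},\qquad K=\int\frac{(E^2-f)\,dr}{r^2y^3}.$$
Varying $(t_0,\theta_0,E,L)$ in (2) by $(c_1,c_2,c_3,c_4)$ at fixed $r$ gives
$$\delta t=c_1-c_3(I_0+L^2I_2)+c_4ELI_2,\qquad \delta\theta=c_2-c_3ELI_2+c_4K .$$
The vector $\delta t\,\partial_t+\delta\theta\,\partial_\theta$ differs from a solution of (3) by a multiple of $u$. Its projection orthogonal to $u$ is therefore a solution, with components
$$\xi^1=-\frac y\sigma\,\delta t,\qquad \xi^2=r\sigma\,\delta\theta-\frac{EL}{r\sigma}\,\delta t .\tag{4}$$
These four solutions are independent. Indeed, $d\,\delta t/dr\equiv0$ forces $c_3=0$, and then $d\,\delta\theta/dr\equiv0$ forces $c_4=0$.

Tilting the orbital plane gives the remaining $2(D-3)$ solutions,
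$$\xi^a=r\Big(A_a\cos L\Phi+B_a\frac{\sin L\Phi}{L}\Big).\tag{5}$$
For $L=0$, (5) is read as $r(A_a+B_a\Phi)$.

For $L\neq0$ the pair $e_1,e_2$ is not parallel. Write $De_1/d\tau=\Omega e_2$. The Killing fields $\partial_t$ and $\partial_\theta$ commute, so the Wronskian of the corresponding solutions vanishes. With $\varrho=r\sigma$, their components are $(-y/\sigma,-EL/\varrho)$ and $(0,\varrho)$, and the Wronskian is $2ELry/\varrho^2-2\Omega ry$. Hence $\Omega=EL/(r^2+L^2)$, which is Marck's rotation rate [7]. The components in a parallel frame are the real and imaginary parts of
$$e^{i\psi}(\xi^1+i\xi^2),\qquad \psi=\int\frac{EL\,dr}{(r^2+L^2)\,y}.\tag{6}$$
The two in-plane equations of [1] for $L\neq0$ omit this rotation, so we work with (4)–(6).

## 4. Solution of the geodesic deviation equation

We first define what a closed form is. Functions are germs of meromorphic functions of $r$, and constants may be complex.

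**Definition.** A function has *level at most $g$* if it lies in a field obtained from $\mathbb C(r)$ by finitely many adjunctions of the following kinds.

- (a) A function algebraic over the field already built.
- (b) An integral $\int p^*\eta$. Here $\eta$ is a closed rational 1-form on $X$, which is a projective curve of genus at most $g$ or an abelian variety of dimension at most $g$. The map $p$ to $X$ has coordinates in the field already built.
- (c) An exponential $e^v$, or the coordinates of $\exp_A(v_1,\dots,v_k)$ for an abelian variety $A$ of dimension $k\le g$. The arguments lie in the field already built.

Level $0$ means elementary. Level $1$ also allows elliptic integrals of all three kinds and elliptic functions, with arbitrary constant moduli and nested to any depth.

The *level $\ell$ of Eq. (3)* is the least $g$ such that all components of all its solutions have level at most $g$. The proofs below give the same $\ell$ in the frame $e_i$ and in a parallel frame.

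Let $\varphi$ be Euler's function. Put $\gamma_1=\gamma_2=0$, and for $n\ge3$ put
$$\gamma_n=\frac{\varphi(n)}{2k_n},\qquad k_n=\begin{cases}4,& n=20,24,60,\\ 2,& n\text{ any other multiple of }4\text{ with }n>4,\\ 1,&\text{otherwise.}\end{cases}$$

**Theorem.** *Fix $D\ge4$, $\mu>0$ and $q$.*

1. *Let $L=0$ and $q=0$. Then $\ell=0$ if $E^2=1$, and $\ell=\gamma_n$ for every other $E$.*
2. *Let $L=0$ and $q\ne0$. If $E^2=1$, then $\ell=\gamma_n$. If $E^2\ne1$, then $\ell=0$ for $D=4$ and $\ell=1$ for $D=5$. For $E^2\neq1$ and $D\ge6$ we have $\ell\le\varphi(n)/2$, with equality for all but countably many $E$.*
3. *Let $L\ne0$, and put*
$$g_D=\begin{cases}(D-2)/2,&q=0,\ D\text{ even},\\ \lfloor (D-1)/4\rfloor,&q=0,\ D\text{ odd},\\ D-3,&q\ne0,\ D\text{ even},\\ (D-3)/2,&q\ne0,\ D\text{ odd}.\end{cases}$$
*Then $\ell\le g_D$. For each $L$ outside a finite set, and all but countably many $E$, both Eq. (3) and the orbit $\theta(r)$ have level exactly $g_D$.*

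Some generic values of $\ell$ are shown below.

| $D$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 15 | 23 | 27 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| radial, neutral | 0 | 0 | 1 | 1 | 2 | 1 | 3 | 1 | 3 | 1 | 1 | 1 |
| radial, charged | 0 | 1 | 1 | 1 | 2 | 1 | 3 | 2 | 3 | 2 | 4 | 4 |
| nonradial, neutral | 1 | 1 | 2 | 1 | 3 | 2 | 4 | 2 | 5 | 3 | 5 | 6 |
| nonradial, charged | 1 | 1 | 3 | 2 | 5 | 3 | 7 | 4 | 9 | 6 | 10 | 12 |

The lists in the abstract follow by solving $\ell\le1$, using that $\varphi(n)=2$ only for $n=3,4,6$ and $\varphi(n)=4$ only for $n=5,8,10,12$.

For a compact curve $C$, a *factor* will mean a simple rational sub-Hodge structure of $H^1(C,\mathbb Q)$. Equivalently, it is the $H^1$ of a simple isogeny factor of the Jacobian. Proposition 1 of Appendix A gives the following test.

**Test.** Let $\omega$ be a differential on $C$ without residues. Suppose its class lies in $V\otimes\mathbb C$ for a sub-Hodge structure $V\subset H^1(C,\mathbb Q)$.

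- If all factors in $V$ have dimension at most $2g$, then $\int\omega$ has level at most $g$.
- If all factors in $V$ have dimension at least $2g$ and $[\omega]\ne0$, then $\int\omega$ has level at least $g$.

### 4.1. Radial geodesics

For $L=0$ the longitudinal solution is $y(A+BI_0)$, and each transverse solution is $r(A+B\Phi)$. So $\ell$ is the larger of the levels of the integrals of
$$\omega=\frac{dx}y,\qquad \omega'=\frac{dx}{x^2y^3}\qquad\text{on}\qquad C:\ y^2=E^2-1+\mu x^n-q^2x^{2n}.$$

Let $n\ge3$ and $E^2\ne1$. The polynomial has simple roots, since otherwise it equals $-(qx^n-\mu/2q)^2$ and there is no motion. The form $\omega$ is holomorphic.

The form $\omega'$ has no residues. Near $x=0$ it is a constant times $x^{-2}(1+O(x^n))\,dx$. At the branch points it is odd under $y\mapsto-y$, and at infinity it is regular.

The curve has the automorphism $\rho(x,y)=(\zeta x,y)$, where $\zeta=e^{2\pi i/n}$. Let $H_{\rm pr}\subset H^1(C,\mathbb Q)$ be the sub-Hodge structure on which the eigenvalues of $\rho$ are primitive $n$-th roots of unity. Since $\rho^*\omega=\zeta\omega$ and $\rho^*\omega'=\zeta^{-1}\omega'$, both classes lie in $H_{\rm pr}\otimes\mathbb C$. It remains to find the factors of $H_{\rm pr}$.

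#### 4.1.1. $D$-dimensional Schwarzschild spacetimes

If $E^2=1$, both integrands are powers of $x$. If $n\le2$, the curve is rational. In both cases $\ell=0$.

Otherwise, rescaling $x$ and $y$ by constants turns the curve into $y^2=1+x^n$. We use the following result of Gallese, Goodson and Lombardo [12, Theorem 3.0.1]; for the earlier classification of simple factors of Fermat Jacobians see Aoki [11].

> For $n\ge3$, the factor $X_n$ of the Jacobian of $y^2=1+x^n$ with $H^1(X_n,\mathbb Q)=H_{\rm pr}$ has dimension $\varphi(n)/2$. Over $\mathbb C$ it is isogenous to the $k_n$-th power of a simple abelian variety.

Every factor of $H_{\rm pr}$ thus has dimension $2\gamma_n$. The Test gives $\ell=\gamma_n$, which proves part 1.

We now make the elliptic cases explicit. Suppose $p=(s,\mathsf t)$ maps $C$ to an elliptic curve, and
$$p^*(ds/\mathsf t)=h(x)\,dx/y$$
for a polynomial $h$ of degree less than $n$ with $h(0)\ne0$. Averaging over $\rho$ removes every nonconstant term of $h$, so
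$$\int\frac{dx}y=\frac1{n\,h(0)}\sum_{j=0}^{n-1}\zeta^{-j}\int^{p(\zeta^jx,\,y)}\frac{ds}{\mathsf t}.\tag{7}$$

The pull-back under $p$ of the cohomology of the elliptic curve, together with its images under $\rho$, spans a rational $\rho$-stable space containing $[\omega]$. This space contains all of $H_{\rm pr}$, which is one-dimensional over $\mathbb Q(\zeta)$. Hence $\int\omega'$ is a linear combination of elliptic integrals of the first and second kind at the same arguments, plus a rational function of $x$ and $y$.

The cases $D=6,7$ are in [1]. The remaining maps are as follows.

1. **$D=9,11,15$.** We keep a parameter $z$, which is zero here, for use in Sec. 4.1.2. On $y^2=x^{2\nu}-2zx^\nu+1$ we take the dihedral quotients, as in [13]. For $z=0$ such reductions are known; see [14].

   | $\nu$ | $s$ | $\mathsf t$ | $\mathsf t^2$ | $h$ |
   |---|---|---|---|---|
   | 3 | $x+x^{-1}$ | $(x+1)y/x^2$ | $(s+2)(s^3-3s-2z)$ | $x-1$ |
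   | 4 | $x^2+x^{-2}$ | $(x^2+1)y/x^3$ | $(s+2)(s^2-2-2z)$ | $2(x^2-1)$ |
   | 6 | $x^2+x^{-2}$ | $y/x^3$ | $s^3-3s-2z$ | $2(x^4-1)$ |

2. **$D=23$.** Put $v=x^2+x^{-2}$ and $\kappa=5^{1/4}$. Then $y^2/x^{10}=v^5-5v^3+5v$, and the classical Legendre–Jacobi substitution applies:
$$s=v+\frac{\kappa^2}v,\qquad \mathsf t=\frac{(v+\kappa)\,y}{v^2x^5},\qquad \mathsf t^2=(s+2\kappa)(s^2-5-2\sqrt5).$$
Here $h=2\,[\,x^8-1-\kappa(x^6-x^2)\,]$.

3. **$D=27$.** Put $v=x^2+x^{-2}$ and $b=(\sqrt6+\sqrt2)/2$, so that $b^2=2+\sqrt3$. Define
$$N=(v+\sqrt2)(v^2-2+\sqrt3),\qquad M=(v+2)(v-b),$$
$$a_1=2\sqrt3\,(1-\sqrt2)\,b,\qquad a_2=\sqrt3\,(b+2),\qquad d_1=b-3-\sqrt3,\qquad d_2=b+\sqrt3 .$$
Expanding both sides verifies the identities
$$N-a_1M=(v-\sqrt2)(v-d_1)^2,\qquad N-a_2M=(v+b)(v-d_2)^2,$$
$$N'M-NM'=(v-d_1)(v-d_2)\,(v^2+v-1+\sqrt3/b),$$
$$MN\,(v-\sqrt2)(v+b)=(v+2)(x^{12}+x^{-12})=(x^2+1)^2y^2/x^{14}.$$
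Therefore
$$s=\frac NM,\qquad \mathsf t=\frac{(v-d_1)(v-d_2)(x^2+1)\,y}{x^7M^2}$$
satisfy $\mathsf t^2=s(s-a_1)(s-a_2)$. Here $h=2\,[\,x^{10}-1+(\sqrt3/b)(x^6-x^4)\,]$.

#### 4.1.2. $D$-dimensional Reissner–Nordström spacetimes

**The case $E^2=1$.** Put $w=r^ny$. Then
$$w^2=\mu r^n-q^2,\qquad \Phi=\int\frac{r^{n-2}\,dr}{w},\qquad I_0=\int\frac{r^{3n}\,dr}{w^3}.$$
For $n\le2$ the curve is rational. For $n\ge3$ it is isomorphic to the curve of Sec. 4.1.1, and the two forms have eigenvalues $\zeta^{-1}$ and $\zeta$ under $r\mapsto\zeta r$.

Neither form has a residue. Only the points at infinity for even $n$ need checking, and there it suffices that $n/2\pm1$ is not a multiple of $n$. The first form has a nonzero period, proportional to $(\zeta^{-1}-1)\int_0^1r^{n-2}(1-r^n)^{-1/2}dr$. The Test gives $\ell=\gamma_n$.

**The case $E^2\ne1$.** After rescaling, the curve is
$$C_z:\ y^2=x^{2n}-2zx^n+1,\qquad z^2=-\frac{\mu^2}{4q^2(E^2-1)}\ne1 .$$
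Its genus is $n-1$, which settles $n=1,2$.

Let $n\ge3$. The holomorphic forms $\omega_j=x^{j-1}dx/y$, $1\le j\le n-1$, and their conjugates show that each eigenvalue $\zeta^j\neq1$ of $\rho$ has multiplicity two. So $\dim H_{\rm pr}=2\varphi(n)$.

*Upper bound.* The involution $\iota(x,y)=(1/x,\,y/x^n)$ satisfies $\iota\rho\iota=\rho^{-1}$; compare [13]. The operator $\rho-\rho^{-1}$ is invertible on $H_{\rm pr}$ and anticommutes with $\iota$. The two eigenspaces of $\iota$ in $H_{\rm pr}$ are therefore sub-Hodge structures of dimension $\varphi(n)$. Hence $\ell\le\varphi(n)/2$.

*Lower bound.* Fix $j$ prime to $n$. Put $\alpha=j/n$, $X=x^n$ and $G=(1-2zX+X^2)^{-1/2}$, so that $\omega_j=X^{\alpha-1}G\,dX/n$. The generating function $G$ of the Legendre polynomials obeys
$$\partial_z\big[(1-z^2)\partial_zG\big]+X\partial_X^2(XG)=0 .$$
Integrating twice by parts shows that every period $\Pi(z)$ of $\omega_j$ satisfies Legendre's equation
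$$\big[(1-z^2)\Pi'\big]'+\alpha(\alpha-1)\Pi=0 .$$

The exponents at $z=\pm1$ are $(0,0)$, and those at infinity are $(\alpha,1-\alpha)$. So the monodromies $T_\pm$ about $z=\pm1$ are unipotent, and $T_+T_-$ has eigenvalues $e^{\pm2\pi i\alpha}$. This representation is irreducible, because $T_+T_-$ would act trivially on an invariant line.

The periods of $\omega_j$ span a nonzero invariant subspace, hence the whole solution space. The period map thus identifies the corresponding two-dimensional eigenspace of $\rho$ with the Legendre representation.

Put $N_\pm=T_\pm-1$. On this eigenspace $N_\pm^2=0$ and
$$\operatorname{tr}(N_+N_-)=\operatorname{tr}(T_+T_-)-2=2\cos2\pi\alpha-2 .$$
For traceless $2\times2$ matrices, $N_+N_-+N_-N_+$ is the scalar $\operatorname{tr}(N_+N_-)$. Taking all $j$ together, we obtain on $H_{\rm pr}$
$$N_+N_-+N_-N_+=\rho+\rho^{-1}-2 .\tag{8}$$

By Proposition 2 of Appendix B, for all but countably many $z$ any factor $U\subset H_{\rm pr}$ is stable under some powers $T_\pm^k=1+kN_\pm$ with $k\ge1$. It is then stable under $N_\pm$. By (8), $U$ is a vector space over $F=\mathbb Q(\zeta+\zeta^{-1})$.

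If $\dim_FU=1$, the nilpotent $F$-linear maps $N_\pm$ vanish on $U$. This contradicts (8), whose right side is invertible. Hence $\dim_{\mathbb Q}U\ge2[F:\mathbb Q]=\varphi(n)$. The Test gives $\ell\ge\varphi(n)/2$, which proves part 2.

*Explicit formulas for $D=6,7,9$.* The transverse solution is given by (7) and the table in Sec. 4.1.1 with $\nu=n$. For the longitudinal solution we use
$$\omega'=\frac1n\sum_{j=0}^{n-1}\zeta^{j}(\rho^j)^*(\omega'+\iota^*\omega').$$
The map $p$ of the table is the quotient by $\iota$ and, for even $n$, also by $(x,y)\mapsto(-x,-y)$. The form $\omega'+\iota^*\omega'$ is invariant under these maps, so it is a rational function of $s$ times $ds/\mathsf t$.

### 4.2. Nonradial geodesics

Write $c=E^2-1$ and $P=c+P_0(x)$. The degree $m$ of $P$ is $n+2$ for $q=0$ and $2n+2$ for $q\neq0$. For even $n$ we have $P_0(x)=Q(x^2)$, and we put $\mathsf u=x^2$, $w=xy$. Define
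$$C_c:\quad y^2=c+P_0(x)\quad(n\text{ odd}),\qquad w^2=\mathsf u\,\big(c+Q(\mathsf u)\big)\quad(n\text{ even}).$$
For all but finitely many $c$, the genus is $\lfloor(m-1)/2\rfloor$ or $\lfloor m/4\rfloor$ respectively. This number is $g_D$, and for the remaining $c$ the genus is no larger.

The integrands of $\Phi,I_0,I_2,K,\psi$ are $dx/y$ times rational functions of $x$. For even $n$ these are functions of $x^2$, and $dx/y=d\mathsf u/2w$. All five are therefore differentials on $C_c$, and (4)–(6) give $\ell\le g_D$.

Conversely, (5) shows that $re^{iL\Phi}$ is a solution. So $\ell$ is at least the level of $\Phi$, which is also the level of $\theta(r)$. Since $dx/y$ is a nonzero holomorphic form on $C_c$, it suffices by the Test to prove that $H^1(C_c,\mathbb Q)$ is simple. This is automatic in genus one, so we assume $n\ge3$.

**The excluded values of $L$.** We have $P_0=x^2R(x)$, where
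$$R=\beta-L^2f,\qquad \beta=x^{n-2}(\mu-q^2x^n),\qquad f=1-x^2\beta,\qquad R(0)=-L^2\ne0 .$$
The polynomials $\beta$ and $f$ have no common zero. So $R$ can have a multiple root only when $L^2$ is one of the finitely many critical values of $\beta/f$. We exclude these values.

As $c\to0$, exactly two branch points of $C_c$ then collide. The monodromy about $c=0$ is a nontrivial power of the transvection along their vanishing cycle.

**Even $n$.** The colliding points are $\mathsf u=0$ and a root of $c+Q(\mathsf u)$. This polynomial is irreducible over $\mathbb C(c)$, so the monodromy permutes its roots transitively and fixes $\mathsf u=0$. Conjugation gives powers of transvections along cycles which, modulo 2, join $0$ to each of the roots. Proposition 3 of Appendix B then shows that $H^1(C_c,\mathbb Q)$ is simple for all but countably many $c$.

**Odd $n$.** The monodromy about $c=0$ transposes the two roots $x\approx\pm\sqrt c/L$. A primitive permutation group containing a transposition is the full symmetric group. So if the group acting on the roots is primitive, we obtain transvections for all pairs of roots, and Proposition 3 applies again.

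Suppose the group is imprimitive. Then $P_0=A\circ B$ for polynomials $A$ and $B$, with $B$ monic of degree $d$, where $d\mid m$ and $2\le d\le m/2$. The blocks are the fibres of $B$ [21]. A transposition preserves every block, so the two colliding roots have the same image under $B$. Letting $c\to0$ gives
$$B'(0)=0 .\tag{9}$$
If $\lambda$ is the leading coefficient of $P_0$, then $P_0/\lambda=B^{m/d}+O(x^{m-d})$, and so
$$B(x)=(P_0/\lambda)^{d/m}+O(1)\qquad(x\to\infty).\tag{10}$$
We show for each metric that (9) and (10) are incompatible.

#### 4.2.1. $D$-dimensional Schwarzschild spacetimes

Here $m=n+2$ is odd, so $d$ is odd and $d\le m/3\le n$. Also
$$P_0/\lambda=x^m\big(1+L^{-2}x^{-2}+O(x^{-n})\big).$$
By (10), $B=x^d(1+L^{-2}x^{-2})^{d/m}+O(1)$. The coefficient of $x$ is
$$B'(0)=\binom{d/m}{(d-1)/2}L^{1-d}.\tag{11}$$
This is nonzero because $0<d/m<1$, which contradicts (9).

#### 4.2.2. $D$-dimensional Reissner–Nordström spacetimes

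Here $m=2n+2$, so $d\le n+1$, and
$$P_0/\lambda=x^m\Big[(1+L^{-2}x^{-2})\Big(1-\frac{\mu}{q^2}x^{-n}\Big)+\frac{x^{-2n}}{q^2}\Big].$$

If $d\le n$, we again have $B=x^d(1+L^{-2}x^{-2})^{d/m}+O(1)$. For odd $d$, (11) contradicts (9). For even $d$, the polynomial $B$ is even, and hence so is $P_0$. This is false, since $P_0$ contains the odd term $\mu x^n$.

If $d=n+1$, then
$$B=x^{n+1}(1+L^{-2}x^{-2})^{1/2}\Big(1-\frac{\mu}{2q^2}x^{-n}\Big)+O(1).$$
Since $n+1$ is even, this gives $B'(0)=-\mu/2q^2\ne0$, again contradicting (9).

This completes the proof of part 3 and of the Theorem. $\square$

**Remark.** Part 3 does have exceptional energies. For $q=0$ and $E^2=1$ we have $y^2=x^2R$. The polynomial $R$ is cubic in $x$ for $D=6$, cubic in $x^2$ for $D=9$, and quartic in $x^2$ for $D=11$. In these three cases $\ell\le1$ for every $L$, although $g_D=2$.

## 5. Conclusion

Equations (4)–(6) give the tidal deformation along every non-circular timelike geodesic of a Tangherlini black hole. The Theorem determines which special functions this deformation requires.

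For radial fall into a neutral black hole the answer holds for every energy. It is governed by the arithmetic of $D-3$ and is not monotone in $D$. Elliptic integrals fail at $D=8$, return at $D=9,11,15,23,27$, and never suffice beyond $D=27$ unless $E^2=1$. With charge, the elliptic cases for generic energy are those of [1] together with $D=6,7,9$.

For generic nonradial motion the Jacobian of the curve $C_c$ is simple. The substitution $\mathsf u=1/r^2$ in odd dimensions, used in [8], is therefore the only possible reduction of the genus.

We have not determined the exceptional parameter values in parts 2 and 3. The corresponding classification with a cosmological constant or with rotation is also left open.

## Appendix A. Integration in finite terms

For a compact curve $C$, let $H_{\le g}$ be the sum of the factors of $H^1(C,\mathbb Q)$ of dimension at most $2g$. The next statement is of a type that goes back to Abel and Liouville; see [15, 16] for modern versions. We prove the form we need, using Ax's method of closed forms [17].

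**Proposition 1.** *Let the function field of $C$ consist of algebraic functions of $r$, and let $\omega$ be a meromorphic differential on $C$ without residues. Then $\int\omega$ has level at most $g$ if and only if $[\omega]\in H_{\le g}\otimes\mathbb C$.*

*Proof of sufficiency.* Each factor of dimension $2k$ is $p^*H^1(A,\mathbb Q)$ for a morphism $p$ from $C$ to an abelian variety $A$ of dimension $k$. The space $H^1(A,\mathbb C)$ is spanned by the forms $dz_j$ and $d(\partial_j\log\vartheta)$, where $\vartheta$ is a nondegenerate theta function. After translating $\vartheta$, we may assume that it does not vanish identically on $p(C)$.

So $\omega$ differs from a sum of pull-backs of such forms by a differential with no residues and no periods. That difference is the differential of a rational function on $C$.

*Proof of necessity.* Let $I=\int\omega$ lie in a field $\mathcal F$ as in the Definition. We may assume that $\mathcal F$ contains the function field of $C$. Put $\partial=d/dr$.

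Each adjunction of type (b) or (c) supplies closed Kähler differentials in $\Omega_{\mathcal F/\mathbb C}$ that vanish on $\partial$. They have the form
$$dv-p^*\eta,\qquad d(e^v)/e^v-dv,\qquad p^*dz_j-dv_j .$$
By induction on the tower, these forms and $dr$ span $\Omega_{\mathcal F/\mathbb C}$. Hence they span the annihilator of $\partial$. Choose a basis $\chi_i$ of the annihilator from among them.

The closed form $dI-\omega$ vanishes on $\partial$, so $dI-\omega=\sum c_i\chi_i$ with $c_i\in\mathcal F$. The Lie derivative along $\partial$ kills every closed form that vanishes on $\partial$. Thus $\sum(\partial c_i)\chi_i=0$, and the $c_i$ are constants. Consequently
$$\omega=dW+\sum_ip_i^*\eta_i,\qquad W\in\mathcal F,\tag{12}$$
where each $\eta_i$ is a closed rational form on a curve $X_i$ of genus at most $g$ or on an abelian variety $X_i$ of dimension at most $g$.

View (12) as an identity on a smooth variety with function field $\mathcal F$, shrunk so that all terms are regular. Restrict it to an irreducible curve that dominates $C$. Let $\pi:C'\to C$ be the smooth completion of this curve.

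Let $X_i^\circ$ be the open set where $\eta_i$ is regular. For a suitable open set $C'^\circ\subset C'$, the class $\pi^*[\omega]$ lies in the complexified image of
$$\bigoplus_iH^1(X_i^\circ,\mathbb Q)\longrightarrow H^1(C'^\circ,\mathbb Q).$$
This is a morphism of mixed Hodge structures, so it is strict for the weight filtration. The weight-one subspaces are $\bigoplus H^1(X_i,\mathbb Q)$ and $H^1(C',\mathbb Q)$ [18].

Since $\omega$ has no residues, $\pi^*[\omega]$ lies in the weight-one subspace. By strictness it belongs to $\sum p_i^*H^1(X_i,\mathbb C)$. Applying $\pi_*/\deg\pi$ places $[\omega]$ in the complexification of $\sum\pi_*p_i^*H^1(X_i,\mathbb Q)$. Each summand is a sub-Hodge structure of dimension at most $2g$, so it lies in $H_{\le g}$. $\square$

## Appendix B. Monodromy

The following is a special case of a result of Deligne [19].

**Proposition 2.** *Let $C_s$ be a family of smooth compact curves over a connected smooth algebraic curve $S$. For all but countably many $s$, every sub-Hodge structure of $H^1(C_s,\mathbb Q)$ is stable under a finite-index subgroup of the monodromy group.*

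*Proof.* Trivialize $H^1$ on the universal cover of $S$. For each rational endomorphism $e$, the locus where $e$ preserves the Hodge decomposition is analytic. It is therefore either everything or countable.

There are countably many $e$. So outside a countable set, the algebra of Hodge endomorphisms is the algebra $\mathcal E$ of those that are Hodge everywhere.

Monodromy acts on $\mathcal E$ by conjugation. It preserves the lattice of integral elements and the positive definite form $\operatorname{tr}(ee^\dagger)$, where $\dagger$ is the adjoint for the intersection form. It therefore acts through a finite group, and a finite-index subgroup commutes with $\mathcal E$. Finally, every sub-Hodge structure is the image of an idempotent of $\mathcal E$. $\square$

For a hyperelliptic curve, $H_1(C,\mathbb Z/2)$ is spanned by the classes of even subsets of the finite branch points. The intersection number of two such classes is the parity of their overlap. The vanishing cycle of two colliding branch points represents that pair, and monodromy acts by permuting the branch points; see [20].

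**Proposition 3.** *Let a family as in Proposition 2 be hyperelliptic, with finite branch points $b_0,\dots,b_k$. Suppose that for each $i=1,\dots,k$ the monodromy group contains a nontrivial power of the transvection along an integral cycle $\delta_i\equiv\{b_0,b_i\}\pmod2$. Then $H^1(C_s,\mathbb Q)$ is simple for all but countably many $s$.*

*Proof.* Identify $H^1$ with $H_1$ by duality. The cycles $\delta_i$ span $H_1$ modulo 2, and hence over $\mathbb Q$. For $i\ne j$ the intersection number $\langle\delta_i,\delta_j\rangle$ is odd.

Let $U\ne0$ be a sub-Hodge structure at a point where Proposition 2 applies. It is stable under a power of each transvection, and hence under each map $v\mapsto\langle v,\delta_i\rangle\delta_i$. Some $\delta_i$ pairs nontrivially with $U$, so $\delta_i\in U$. Then every $\delta_j$ lies in $U$, and $U=H^1$. $\square$
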